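\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\KL}{D_{\mathsf{KL}}}
\newcommand{\Riid}{R^{\mathsf{iid}}_T}
\newcommand{\Radv}{R^{\mathsf{adv}}_T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Minimax Regret of Online Contract Design\\ up to Absolute Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal repeatedly offers contracts to agents whose actions are hidden, and sees only which of $m$ outcomes occurs. We prove that for all $m\ge2$ and $T\ge1$, the minimax regret over the contract space $[0,1]^m$ lies between $c\,T^{m/(m+1)}$ and $C\,T^{m/(m+1)}$, where $c$ and $C$ are absolute constants. The upper bound holds even if an adversary chooses the agents. The best earlier result, due to Ai, Simchi-Levi and Zhong, assumed i.i.d.\ agents and left a gap of logarithmic factors and factors depending on $m$.

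More generally, every $k$-dimensional compact convex family of contracts that contains the principal's value vector admits regret $C\,T^{(k+1)/(k+2)}$, whatever the number of outcomes. This replaces the quantity $2d+3$ in the exponent of the general bound of Zhu et al.\ by $d+3$. We show that no such improvement is possible without convexity. We also show that first-order stochastic dominance and monotone contracts do not improve the exponent when agents are heterogeneous.

The upper bound combines posterior sampling with a multiscale discretization adapted to the agents' convex indirect utility. The final policy comes from a minimax theorem and is not claimed to be computationally efficient.
\end{abstract}

\section{Introduction}

A contract ties an agent's pay to an observable outcome, so as to influence an action that cannot be observed. A principal who does not know the agents' costs or abilities must learn a good contract by trying contracts out. \citet{ho} formulated this task as a bandit problem. The difficulty is that an arbitrarily small change in pay can make an agent switch actions, so the principal's utility is discontinuous.

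\citet{zhu} obtained sublinear regret without assumptions on the agents. For a family $\F\subset[0,1]^m$ their bound is
\begin{equation}\label{eq:zhu}
O\big(\sqrt m\;T^{1-1/(2d(\F)+3)}\log T\big),
\end{equation}
where $d(\F)$ is a covering dimension of the directions in which $\F$ is seen from the value vector $v$. For the cube this gives $\widetilde O(\sqrt m\,T^{1-1/(2m+1)})$. \citet{ai} recently found the correct exponent for the cube. For each fixed $m$ and i.i.d.\ agents, they show that the minimax regret lies between $c_mT^{m/(m+1)}$ and $C_mT^{m/(m+1)}\operatorname{polylog}T$.

Three questions remain. The first is the true dependence on $m$ and $\log T$. This matters because the factor $T^{1/(m+1)}$ gained over trivial regret is smaller than $\log T$ until $T$ is superexponential in $m$. The second is whether the agents must be i.i.d. The third is whether \eqref{eq:zhu} can be improved for other families. We answer all three.

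\subsection{Main results}

Write $\Riid(\F)$ and $\Radv(\F)$ for the minimax regret against i.i.d.\ and adversarial agents. Throughout, $m$ counts all outcomes, including the null outcome.

\begin{theorem}[General contracts]\label{thm:main}
There are absolute constants $c,C>0$ such that for all $m\ge2$ and $T\ge1$,
\[
c\,T^{\frac m{m+1}}\le\sup_v\Riid([0,1]^m)\le\sup_v\Radv([0,1]^m)\le C\,T^{\frac m{m+1}}.
\]
\end{theorem}

This follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}. The same upper bound argument covers restricted families.

\begin{theorem}[Convex families]\label{thm:convex}
Let $\F\subset[0,1]^m$ be compact and convex, of dimension $k\ge1$, with $v\in\F$. Then
\[
\Radv(\F)\le C\,T^{\frac{k+1}{k+2}}\le C\,T^{1-\frac1{d(\F)+3}}
\]
for an absolute constant $C$. Suppose also that no contract in $\F$ pays for the null outcome, and that some contract pays less than $v_o$ for some outcome $o$. Then $\Riid(\F)\ge c_{\F,v}\,T^{(k+1)/(k+2)}$ with $c_{\F,v}>0$.
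\end{theorem}

This follows from Theorems~\ref{thm:upper} and~\ref{thm:binary}. Its lower bound uses agents who only choose between working and not working, and so satisfy first-order stochastic dominance. Finally, Theorem~\ref{thm:nonconvex} gives non-convex families on which \eqref{eq:zhu} is tight up to logarithmic factors.

\subsection{Technical contributions}

\textbf{Upper bound.} We bound the regret under an arbitrary prior and then apply a minimax theorem. Given a prior, the principal can adapt her discretization in every round to the posterior mean of the agent's indirect utility, which is a convex function. The argument has three parts.
\begin{itemize}
\item She posts a random contract from a small symmetric convex set, which we call a \emph{probe}. One linear statistic of the responses bounds the utility of all contracts that the probe represents, for every agent (Lemma~\ref{lem:probe}).
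\item The probes are regions on which the mean indirect utility is almost affine. They can be very thin. We show that those of thickness about $2^{-j}\eps$ have effective number at most $C^k2^{-j}\eps^{-k}$ (Lemma~\ref{lem:cover}).
\item Each thickness has its own Tsallis entropy. The decay $2^{-j}$ makes the contributions summable, which removes the logarithms. Every loss in the dimension has the form $C^k$, and becomes an absolute constant when $\eps$ is tuned.
\end{itemize}

\noindent\textbf{Lower bound.} We start from an environment in which many contracts are equally good, and improve one of them at random. For the cube, the perturbation is visible only on a Euclidean ball of radius $O(\eps\sqrt m)$, whose volume is $O(\eps)^{m-1}$. This is why the constant does not depend on $m$. For agents with two actions, we perturb each type's cost distribution by an oscillation. The oscillations cancel across types, except near one hidden contract.

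\subsection{Related work}

\textbf{Online contract design.} The closest papers are \citet{zhu} and \citet{ai}. From the first we take the step of moving a contract slightly toward $v$ (see also \citealp{dutting}), and the hard instance in which one action is discounted. From the second we take the removal of a common shift from all payments, and the coordinate ``contract plus response'' of \citet{minty}. Ai et al.\ run stochastic approximation in this coordinate, which relies on stationary responses. We use it only to compute a volume. They also observe that the lower bound construction of Zhu et al., stated with exponent $1-1/(m+2)$, has $m+1$ outcomes, and that the agent's losses must be summed over coordinates. We follow their correction. Our probe statistic is related to the virtual width of \citet{ho}.

Faster rates are known when there are few actions \citep{bacchiocchi}, and for a single agent with stochastic dominance and diminishing returns \citep{chen}. \citet{poiani} obtain $\Theta(T^{2/3})$ for adversarial one-dimensional types with two actions whose outcome distributions are known.

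\medskip\noindent\textbf{Information-theoretic regret bounds.} We use the information ratio of \citet{russo}, minimax duality as in \citet{bubeck}, and general potentials as in \citet{ls}. Tuning the Tsallis parameter to save a logarithm appears in \citet{kale} and \citet{eldowa}. \citet{foster} relate adversarial regret to the complexity of the convex hull of the model class, at a cost logarithmic in the number of decisions. Their theory suggests that the two exponents should agree here, because our class is convex.

\medskip\noindent\textbf{Convex geometry.} Our probes are functional versions of the regions of \citet{macbeath}. Counting such regions through volume products of polar bodies is an idea from polytope approximation \citep{nnr,arya}. We also need a count at each thickness, and prove it directly.

\section{Problem Formulation}

\subsection{Single-round interaction}

The outcomes are $0,\dots,m-1$. The principal has a known value vector $v\in[0,1]^m$ with $v_0=0$, and a contract is a vector $f\in\F\subset[0,1]^m$. An agent has an arbitrary set of actions. Each action has an outcome distribution and a cost in $[0,1]$. The null action is free and always produces outcome $0$.

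Given $f$, the agent takes an action that maximizes expected pay minus cost. We assume that one exists, and ties may be broken by any measurable rule. Let $P(f)$ be the resulting outcome distribution. The principal's utility is
\[
u(f)=\ip{P(f)}{v-f}.
\]
For $g\in\R^m$, let $U(g)$ be the supremum over actions of expected pay under $g$ minus cost. Then $U$ is convex and $1$-Lipschitz in $\|\cdot\|_\infty$, and
\begin{equation}\label{eq:agent}
U(g+s\one)=U(g)+s,\qquad U(g)\ge U(f)+\ip{P(f)}{g-f}.
\end{equation}
These properties are preserved by averaging. We therefore also call the average $(U,P)$ over a distribution of types an \emph{agent}. The upper bound uses only these properties. It also covers the cube with an arbitrary $v\in[0,1]^m$, since subtracting $\min_ov_o$ from every value does not change the regret.

\subsection{Multi-round interaction}

The horizon $T$ is known. In round $t$, an adversary selects an agent $(U_t,P_t)$ as a measurable function of the earlier contracts and outcomes. The principal, who does not see the agent, posts a possibly random contract $f_t\in\F$ and observes $o_t\sim P_t(f_t)$. Her regret is
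\[
\sup_{f\in\F}\ \E\sum_{t=1}^T\big[u_t(f)-u_t(f_t)\big].
\]
Let $\Radv(\F)$ be the infimum over policies of the supremum over adversaries of this quantity. Allowing randomized adversaries does not change it. Let $\Riid(\F)$ be the same with one agent used in all rounds. This is the model of \citet{zhu}, in which types are drawn i.i.d.

Their dimension is $d(\F)=\sup_{r<0.1}\log N(r)/\log(1/r)$. Here $N(r)$ is the least number of unit vectors such that every nonzero $f-v$ with $f\in\F$ is within angle $r$ of one of them. If $\F\ni v$ is convex of dimension $k$, these directions contain an open subset of a $(k-1)$-sphere, so $d(\F)\ge k-1$.

Unless stated otherwise, $c$ and $C$ denote positive absolute constants that may change from line to line.

\section{Learning General Contracts}

\subsection{Upper bound}

The following definition treats the cube and convex families together.

\begin{definition}[Chart]\label{def:chart}
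A \emph{chart of dimension $k$} for $\F$ consists of a $k$-dimensional compact convex set $X\subset[-1,1]^m$ with $v\in X$, and a function $b:X\to\R$ that is $1$-Lipschitz in $\|\cdot\|_\infty$, such that:
\begin{enumerate}
\item $f(x):=x+b(x)\one$ belongs to $\F$ for every $x\in X$;
\item every contract in $\F$ equals $x+s\one$ for some $x\in X$ and $s\ge b(x)$.
\end{enumerate}
\end{definition}

A compact convex family containing $v$ has the chart $X=\F$, $b=0$. The cube has a chart of dimension $m-1$, given by $X=\{f-f_0\one:f\in[0,1]^m\}$ and $b(x)=-\min_ox_o$.

\begin{theorem}\label{thm:upper}
If $\F$ has a chart of dimension $k\ge1$, then $\Radv(\F)\le C\,T^{(k+1)/(k+2)}$ for all $T\ge1$, where $C$ is absolute.
\end{theorem}

We describe the construction here and give the proofs in Appendices~\ref{app:probe}--\ref{app:upper}. Fix $\eps\in(0,1/2]$ and put $\delta=\eps^2$. Let $\bar x$ be the centroid of $X$, let $E$ be the linear span of $X-\bar x$, and let $B=\{h\in E:\|h\|_\infty\le2\}$. For an agent $(U,P)$ write $p(x)=P(f(x))$. By \eqref{eq:agent}, $p(x)$ is a subgradient of $U$ at $x$.

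For each contract $f^\star\in\F$, fix a representation $f^\star=x^\star+s\one$ as in Definition~\ref{def:chart}. Its \emph{target} is
\[
\theta=x^\star+\eps(v-x^\star)+\delta(\bar x-x^\star).
\]
It lies in $\Theta:=(1-\delta)X+\delta\bar x$.

\begin{definition}[Probe]
A \emph{probe} is a pair $(q,L)$, where $L\subset\eps B$ is an origin-symmetric convex body in $E$ and $q+L\subset X$. Its density $\nu$ is the uniform probability density on $q+L$.
\end{definition}

\begin{lemma}[Probes bound the utility]\label{lem:probe}
If the target of $f^\star$ lies in $q+\frac1{2k}L$, then for every agent,
\[
u(f^\star)\le16\eps+\int\ip{p(y)}{\psi(y)}\,\nu(y)\,dy,\qquad \psi(y):=v-f(y)+\frac6\eps(y-q).
\]
Moreover, $\|\psi\|_\infty\le13$ on $q+L$.
\end{lemma}

The right side is the utility of playing the probe, plus a term that measures the curvature of $U$ on it. It is linear in the agent and does not depend on $f^\star$. The next lemma makes the curvature term small for one given agent.

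\begin{lemma}[Adapted discretization]\label{lem:cover}
There are nested finite partitions $\mathcal D_0,\dots,\mathcal D_J$ of $\Theta$ and a number $\Lambda$, depending only on $X$ and $\eps$, with
\[
|\mathcal D_j|\le C^{k(k+j+1)}\eps^{-k}
\]
and the following property. For every agent $(\bar U,\bar P)$ there is a partition $\mathcal P=\bigsqcup_j\mathcal P_j$ of $\Theta$ with $\mathcal P_j\subset\mathcal D_j$, and for each $Q\in\mathcal P$ there is a probe $(q_Q,L_Q)$ with density $\nu_Q\le\Lambda$, such that:
\begin{enumerate}
\item[(a)] $Q\subset q_Q+\frac1{2k}L_Q$;
\item[(b)] $\int\ip{\bar p(y)}{y-q_Q}\,\nu_Q(y)\,dy\le\delta$;
\item[(c)] $\int\max_{Q\in\mathcal P_j}\nu_Q(y)\,dy\le C^k2^{-j}\eps^{-k}$ for every $j$.
\end{enumerate}
\end{lemma}

The integral in (c) is the effective number of probes at level $j$. Overlapping probes share their observations, so it can be much smaller than $|\mathcal P_j|$.

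\begin{algo}[Posterior sampling of probes]\label{alg}
The input is a finitely supported prior on pairs consisting of an adversary and a comparator $f^\star\in\F$. In each round $t$:
\begin{enumerate}
\item Compute the posterior mean $(\bar U,\bar P)$ of the current agent, and the posterior law $\mu_t$ of the target of $f^\star$.
\item Apply Lemma~\ref{lem:cover} to $(\bar U,\bar P)$.
\item Draw $y_t$ from the density $\pi_t=\sum_{Q\in\mathcal P}\mu_t(Q)\nu_Q$, and post $f(y_t)$.
\end{enumerate}
\end{algo}

We show that this algorithm has Bayesian regret at most $22\eps T+C^k\sqrt{T\eps^{-k}}$ under every prior. A minimax theorem then gives a single policy with the same guarantee against every adversary.

\subsection{Lower bound}

\begin{theorem}\label{thm:lower}
Let $v=(0,1,\dots,1)$. For all $m\ge2$ and $T\ge1$ we have $\Riid([0,1]^m)\ge c\,T^{m/(m+1)}$, where $c$ is absolute. This holds even if all agents have the same type.
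\end{theorem}

The proof is in Appendix~\ref{app:lower}.

\begin{remark}[Sample complexity]
For a fixed agent, Theorem~\ref{thm:upper} shows that a uniformly chosen past contract is $\eta$-optimal in expectation after $\lceil(C/\eta)^{m+1}\rceil$ rounds. The proof of Theorem~\ref{thm:lower} applies unchanged to a contract recommended after round $T$. Hence, for $\eta$ below an absolute constant, $(c/\eta)^{m+1}$ rounds are necessary.
\end{remark}

\section{Learning Restricted Families of Contracts}

\subsection{Convex families and stochastic dominance}

Theorem~\ref{thm:upper} gives the upper bound for convex families. The next result, proved in Appendix~\ref{app:binary}, matches its exponent.

\begin{theorem}\label{thm:binary}
Suppose $\F$ contains a convex set $X$ of dimension $k\ge1$ on which $f_0=0$, and that $f_o<v_o$ for some $f\in X$ and some outcome $o$. Then there is $c_{X,v}>0$ such that $\Riid(\F)\ge c_{X,v}\,T^{(k+1)/(k+2)}$ for all $T\ge1$. This holds even if every type has only one action besides the null action.
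\end{theorem}

\begin{remark}[Dominance and monotonicity]
\citet{zhu} ask whether better rates are possible under first-order stochastic dominance, together with monotone contracts or the monotone-smooth contracts of \citet{cohen}. The latter satisfy $0\le f_{o+1}-f_o\le v_{o+1}-v_o$ for all $o$.

Let $v$ be strictly increasing. Each of these two families has a chart of dimension $m-1$, with $X=\{f\in\F:f_0=0\}$ and $b=0$. Every action dominates the null action, so the types in Theorem~\ref{thm:binary} satisfy the dominance assumption. Thus the minimax regret under these assumptions is still of order $T^{m/(m+1)}$, with a lower constant depending on $v$. The construction uses a continuum of types, so it is consistent with \citet{chen}.
\end{remark}

\subsection{Non-convex families}

\begin{theorem}\label{thm:nonconvex}
For every $d>0$ there is $c_d>0$ with the following property. For each $T\ge2$ there are $m\le\log_2T+3$, a value vector $v$, and a family $\F\subset[0,1]^m$ that is a finite union of segments ending at $v$, such that $d(\F)\le d$ and
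\[
\Riid(\F)\ge c_d\,T^{1-\frac1{2d+3}}\big/\sqrt{\log T}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:nonconvex}. It follows that no bound of the form $\operatorname{poly}(m,\log T)\,T^{\alpha(d(\F))}$ can improve on the exponent in \eqref{eq:zhu} for all such families.

\section{Discussion and Future Work}

\textbf{Explicit policies.} Algorithm~\ref{alg} needs a prior, and our prior-free policy is obtained by an existence argument. The policy of \citet{ai} is explicit. It would be useful to have an explicit policy that attains Theorem~\ref{thm:upper}, and a version that holds with high probability.

\medskip\noindent\textbf{Finer structure.} We have not determined how the best constant in Theorem~\ref{thm:binary} depends on the family. The families in Theorem~\ref{thm:nonconvex} depend on $T$, so the best exponent for a non-convex family with $m$ fixed may be smaller. Our results also leave open the case of a single type that satisfies stochastic dominance but not diminishing returns.

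\appendix

\section{Proof of Lemma~\ref{lem:probe}}\label{app:probe}

Let $y\sim\nu$, so that $\E y=q$. Put
\[
W=\E\ip{p(y)}{y-q},\qquad a=\theta-q,\qquad w=\theta-x^\star.
\]
The function $V(h)=U(q+h)-U(q)-\ip{p(q)}h$ is convex and nonnegative. By the subgradient inequality at $y$,
\[
\E V(y-q)=\E U(y)-U(q)\le W.
\]
Each of the two sets $\pm a+(1-\frac1{2k})L$ lies in $L$ and has at least half of its volume. Jensen's inequality on these sets gives $V(\pm a)\le2W$. Hence
\[
U(\theta)+U(q-a)\le2U(q)+4W.
\]
The midpoint of $x^\star$ and $q-a$ is $q-w/2$, so $U(x^\star)+U(q-a)\ge2U(q-w/2)$. Also,
\[
U(q)-U(q-w/2)\le\E\big[U(y)-U(q-w/2)\big]\le W+\tfrac12\E\ip{p(y)}w.
\]
Combining these three inequalities with \eqref{eq:agent} gives
\[
\ip{P(f^\star)}w\le U(\theta)-U(x^\star)\le\E\ip{p(y)}w+6W.
\]
Since $\|w/\eps-(v-x^\star)\|_\infty\le2\eps$ and $s\ge b(x^\star)$, we obtain
\[
u(f^\star)\le\ip{P(f^\star)}{v-x^\star}-b(x^\star)\le\E\ip{p(y)}{v-f(x^\star)}+6W/\eps+4\eps.
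\]
Finally,
\[
\|y-x^\star\|_\infty\le\|y-q\|_\infty+\|a\|_\infty+\|w\|_\infty\le2\eps+\eps+3\eps,
\]
so replacing $f(x^\star)$ by $f(y)$ costs at most $12\eps$. The bound on $\psi$ follows from $\|v-f(y)\|_\infty\le1$ and $\|y-q\|_\infty\le2\eps$. \qed

\section{Proof of Lemma~\ref{lem:cover}}\label{app:cover}

Take $\bar x$ as the origin. Then $X$ becomes a convex body $K\subset B$ in $E$ with centroid $0$, and $\Theta=(1-\delta)K$. We use three published results. The symbol $^\circ$ denotes the polar body.
\begin{itemize}
\item \emph{$M$-ellipsoids} (\citealp{milman,mp}; see also \citealp[Section 1]{gpv}). There is an absolute constant $A\ge1$ with the following property. If $K$ is a $k$-dimensional convex body with centroid $0$, there is an inner product, with unit ball $D$, such that each of $K$ and $K^\circ$ is covered by at most $A^k$ translates of $D$, and $D$ is covered by at most $A^k$ translates of $K$.

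We fix this inner product on $E$, write it as $x\cdot y$ with norm $|x|$, and normalize volume so that $\vol D=1$.
\item \emph{Reverse Santal\'o inequality} \citep{bm}. Every origin-symmetric convex body $S$ satisfies $\vol(S)\vol(S^\circ)\ge c^k$.
\item \emph{Difference bodies} \citep{rs}. Every convex body $S$ satisfies $\vol(S-S)\le4^k\vol(S)$.
\end{itemize}
Every diameter of $D$ is covered by at most $A^k$ translates of $B$. Therefore $D\subset A^kB$.

\paragraph{Step 1: flat regions.}
Let $F(x)=\bar U(x)+|x|^2$ on $K$, and $F=+\infty$ outside $K$. For $x$ in the interior of $K$, define
\[
\Delta_hF(x)=F(x+h)+F(x-h)-2F(x),\qquad M(x)=\{h:\Delta_hF(x)\le\delta\}.
\]
The function $h\mapsto\Delta_hF(x)$ is even and convex, vanishes at $0$, and is at least $2|h|^2$. Thus $M(x)$ is a symmetric convex body, $M(x)\subset\eps D$, and $x+M(x)\subset K$. We claim that
\begin{equation}\label{eq:mac}
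y\in x+\tfrac12M(x)\quad\Longrightarrow\quad\tfrac14M(x)\subset M(y).
\end{equation}
To see this, subtract an affine function so that $F\ge0=F(x)$. Then $F\le\delta$ on $x+M(x)$. For $h\in\frac12M(x)$ we get $\Delta_hF(y)\le2\delta$, and so $h/2\in M(y)$.

If $y\in x+\frac18M(x)$, then \eqref{eq:mac} gives $x\in y+\frac12M(y)$. A second application of \eqref{eq:mac} shows that
\begin{equation}\label{eq:mac2}
y\in x+\tfrac18M(x)\quad\Longrightarrow\quad\tfrac14M(y)\subset M(x).
\end{equation}

\paragraph{Step 2: the partition, and properties (a) and (b).}
Let $r_j=2^{-j}\eps$. Take nested dyadic grids of half-open cubes in $E$, where the cubes of level $j$ have diameter $r_j/(16kA^k)$. Let $\mathcal D_j$ consist of their nonempty intersections with $\Theta$. We call these sets cells, and regard cells of different levels as distinct. Since $K$ is covered by $A^k$ unit balls,
\[
|\mathcal D_j|\le A^k\big(2+32k^{3/2}A^k/r_j\big)^k\le C^{k(k+j+1)}\eps^{-k}.
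\]
Fix a point $q_Q$ in each cell $Q$. Call $Q\in\mathcal D_j$ \emph{good} if $r_jD\subset M(q_Q)$. The set $\Theta$ is a compact subset of the interior of $K$, and $F$ has a Lipschitz constant on $K$ that does not depend on the agent. Hence there is a level $J$, independent of the agent, at which all cells are good.

Let $\mathcal P$ consist of the good cells that have no good ancestor, and set
\[
L_Q=\tfrac18M(q_Q)\cap\eps B.
\]
For $Q\in\mathcal P_j$ we have $L_Q\supset\frac{r_j}{8A^k}D$. This proves (a), and it gives $\nu_Q\le\Lambda:=(8A^k/r_J)^k$.

For (b), let $q=q_Q$ and let $h$ be uniform on $L_Q$. By the subgradient inequality, Jensen's inequality and symmetry,
\[
\E\ip{\bar p(q+h)}h\le\E\big[\bar U(q+2h)-\bar U(q+h)\big]\le\E\bar U(q+2h)-\bar U(q)\le\tfrac12\E\Delta_{2h}F(q)\le\delta.
\]

\paragraph{Step 3: a small probe has many approximate subgradients.}
Fix $Q\in\mathcal P$ and write $q=q_Q$. The set $\frac18M(q)\subset\eps D$ is covered by at most $A^k$ translates of $\eps B$. By the Brunn--Minkowski inequality, the intersection of two translated symmetric convex bodies has the largest volume when their centers coincide. Hence
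\[
\vol L_Q\ge(8A)^{-k}\vol M(q).
\]
Let $g_0\in E$ be a subgradient of $F$ at $q$, and define
\[
V(h)=F(q+h)-F(q)-g_0\cdot h,\qquad S=\{V\le\delta/2\},\qquad G_Q=g_0+\tfrac\delta2S^\circ.
\]
The set $S$ is a convex body with $0$ in its interior. We have $S\cap(-S)\subset M(q)$ and $(S\cap(-S))^\circ\subset S^\circ-S^\circ$. The reverse Santal\'o and difference body inequalities now give $\vol M(q)\vol G_Q\ge(c\delta)^k$. Thus $\nu_Q\le(C/\delta)^k\vol G_Q$, and
\begin{equation}\label{eq:phase}
\int\max_{Q\in\mathcal P_j}\nu_Q\le(C/\delta)^k\vol(\Gamma_j),\qquad\Gamma_j:=\bigcup_{Q\in\mathcal P_j}(q_Q+L_Q)\times G_Q,
\end{equation}
where $E\times E$ carries the product measure.

Let $\|\cdot\|_S$ be the gauge of $S$. By convexity, $V(h)\ge\frac\delta2\|h\|_S$ for $h\notin S$. So for $g\in G_Q$ and all $h$,
\begin{equation}\label{eq:approx}
(g-g_0)\cdot h\le\tfrac\delta2\|h\|_S\le V(h)+\tfrac\delta2.
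\end{equation}
Let $F^*$ be the convex conjugate of $F$. It is finite everywhere, because $K$ is bounded. Put
\[
\phi(y,g)=F(y)+F^*(g)-y\cdot g\ge0.
\]
Inequality \eqref{eq:approx} says that $\phi(q,g)\le\delta/2$ for $g\in G_Q$. For $h\in M(q)$ it follows that
\[
\phi(q+h,g)+\phi(q-h,g)=2\phi(q,g)+\Delta_hF(q)\le2\delta.
\]
Therefore $\phi\le2\delta$ on $\Gamma_j$.

\paragraph{Step 4: the volume of $\Gamma_j$, and property (c).}
We use the volume-preserving coordinates $(y,z)$ with $z=y+g$.

First we bound the range of $z$. Let $(y,g)\in(q+L_Q)\times G_Q$ and $x\in K\cap D$. Then $q+\delta x\in K$, and \eqref{eq:approx} gives
\[
\delta\,g\cdot x\le F(q+\delta x)-F(q)+\delta/2\le2\delta+2\delta\,q\cdot x+\delta^2+\delta/2.
\]
Thus $g-2q\in3(K\cap D)^\circ\subset3K^\circ+3D$, and so $z\in3K+3K^\circ+3D$. This set is covered by $A^{2k}$ translates of $9D$. Its volume is therefore at most $(9A^2)^k$.

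Now fix $z$ and consider the nonnegative function
\[
\phi_z(y)=\phi(y,z-y)=F(y)+\big[F^*(z-y)+|y|^2-y\cdot z\big].
\]
The bracket is convex in $y$. The slice of $\Gamma_j$ at $z$ lies in the compact convex set $S_z=\{\phi_z\le2\delta\}$, and
\begin{equation}\label{eq:slice}
y\pm h\in S_z\quad\Longrightarrow\quad2|h|^2\le\Delta_hF(y)\le\Delta_h\phi_z(y)\le4\delta.
\end{equation}
In particular, $S_z$ lies in a ball of radius $3\eps$. For $j=0$, the slice thus has volume at most $(3\eps)^k$.

For $j\ge1$ we show that the slice lies near the boundary of $S_z$. Let $y$ be in the slice, say $y\in q_Q+L_Q$ with $Q\in\mathcal P_j$, and suppose that $y+sD\subset S_z$ with $s>0$. Then \eqref{eq:slice} gives $\frac s4D\subset M(y)$, and \eqref{eq:mac2} gives $\frac s{16}D\subset M(q_Q)$. Let $Q'$ be the parent of $Q$. Since $|q_{Q'}-q_Q|\le r_j/2$ and $Q$ is good, \eqref{eq:mac} gives $\frac s{64}D\subset M(q_{Q'})$. But $Q'$ is not good, so $s<64r_{j-1}=128r_j$.

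The points of a convex body within distance $s$ of its boundary have volume at most $s$ times its surface area. Surface area is monotone under inclusion of convex bodies. Hence the slice has normalized volume at most $128r_j\cdot k(3\eps)^{k-1}$.

In both cases, integrating over $z$ gives $\vol(\Gamma_j)\le C^k2^{-j}\eps^k$. Substituting this in \eqref{eq:phase} proves (c). \qed

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

\paragraph{Step 1: regret in one round.}
Fix a finitely supported prior and run Algorithm~\ref{alg}. Let $\E_t$ denote expectation given $(y_s,o_s)_{s<t}$. Given this history, $y_t$ is independent of the adversary and the comparator. For a cell $Q$ of any level with $\mu_t(Q)>0$, put
\[
p_Q(y)=\E_t[p_t(y)\mid\theta\in Q],\qquad e_Q(y)=\|p_Q(y)-\bar p(y)\|_1.
\]
Cells with $\mu_t(Q)=0$ are omitted from all sums.

On the event $\theta\in Q$, where $Q\in\mathcal P$, property (a) lets us apply Lemma~\ref{lem:probe} to the current agent and the probe of $Q$. Writing $\psi_Q$ for the function in that lemma, we get
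\[
\E_tu_t(f^\star)\le16\eps+\sum_{Q\in\mathcal P}\mu_t(Q)\int\ip{p_Q}{\psi_Q}\,\nu_Q.
\]
Replace $p_Q$ by $\bar p$, at a cost of $13e_Q$, and then use (b). Since $\E_tu_t(f_t)=\int\ip{\bar p(y)}{v-f(y)}\,\pi_t(y)\,dy$, this gives
\begin{equation}\label{eq:round}
\E_t\big[u_t(f^\star)-u_t(f_t)\big]\le22\eps+13\sum_{j=0}^J\sum_{Q\in\mathcal P_j}\mu_t(Q)\int e_Q\,\nu_Q.
\end{equation}

\paragraph{Step 2: information at each level.}
Fix $j$, let $\gamma=\gamma_j=1/(k+j+1)\le1/2$, and define
\[
I_{j,t}=\sum_{Q\in\mathcal D_j}\mu_t(Q)^{1-\gamma}\int e_Q^2\,\pi_t.
\]
For $a,b\ge0$, the AM--GM inequality gives $a^{1-\gamma}b^\gamma\le(1-2\gamma)a+2\gamma\sqrt{ab}$. So for probability vectors $p$ and $p'$,
\[
\sum_op_o^{1-\gamma}(p'_o)^\gamma\le1-\gamma\sum_o\big(\sqrt{p_o}-\sqrt{p'_o}\big)^2\le1-\frac\gamma4\|p-p'\|_1^2.
\]
Given the history and $y_t$, the outcome $o_t$ has law $\bar p(y_t)$, and Bayes' rule reads
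\[
\mu_{t+1}(Q)=\mu_t(Q)\,p_Q(y_t)_{o_t}/\bar p(y_t)_{o_t}.
\]
Hence the potential $\Psi_t=\sum_{Q\in\mathcal D_j}\mu_t(Q)^{1-\gamma}$ satisfies $\E_t\Psi_{t+1}\le\Psi_t-\frac\gamma4I_{j,t}$. Since $0\le\Psi_t\le|\mathcal D_j|^\gamma$, we obtain
\begin{equation}\label{eq:info}
\sum_{t=1}^T\E I_{j,t}\le\frac4\gamma|\mathcal D_j|^\gamma.
\end{equation}

\paragraph{Step 3: regret in terms of information.}
Let $\nu^{\max}=\max_{Q\in\mathcal P_j}\nu_Q$, and let $N_j=C^k2^{-j}\eps^{-k}$ be the bound in (c). Pointwise,
\[
\sum_{Q\in\mathcal P_j}\mu_t(Q)^{1+\gamma}\nu_Q^2\le(\nu^{\max})^{1-\gamma}\sum_{Q\in\mathcal P_j}\big(\mu_t(Q)\nu_Q\big)^{1+\gamma}\le(\nu^{\max})^{1-\gamma}\pi_t^{1+\gamma}.
\]
The Cauchy--Schwarz and H\"older inequalities therefore give
\begin{align*}
\Big(\sum_{Q\in\mathcal P_j}\mu_t(Q)\int e_Q\nu_Q\Big)^2
&\le I_{j,t}\int_{\{\pi_t>0\}}\sum_{Q\in\mathcal P_j}\frac{\mu_t(Q)^{1+\gamma}\nu_Q^2}{\pi_t}\\
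&\le I_{j,t}\int\pi_t^\gamma(\nu^{\max})^{1-\gamma}\le I_{j,t}N_j^{1-\gamma}.
\end{align*}
By the choice of $\gamma_j$, we have $|\mathcal D_j|^{\gamma_j}N_j^{1-\gamma_j}\le C^k2^{-j/2}\eps^{-k}$. Sum \eqref{eq:round} over $t$, and use the Cauchy--Schwarz inequality and \eqref{eq:info}. The Bayesian regret is at most
\begin{equation}\label{eq:bayes}
22\eps T+26\sum_{j\ge0}\sqrt{T(k+j+1)\,C^k2^{-j/2}\eps^{-k}}\le22\eps T+C_1^k\sqrt{T\eps^{-k}}
\end{equation}
for an absolute constant $C_1$.

\paragraph{Step 4: removing the prior.}
Consider the policies that draw each $y_t$ from a conditional density $\pi_t\le\Lambda$ on $X$. Algorithm~\ref{alg} is one of them. Encode such a policy by $\sigma_0=1$ and
\[
\sigma_t(y_1,o_1,\dots,o_{t-1},y_t)=\prod_{s\le t}\pi_s(y_s\mid y_1,o_1,\dots,y_{s-1},o_{s-1}).
\]
Up to null sets, these sequences are exactly the solutions of
\[
0\le\sigma_t\le\Lambda\sigma_{t-1},\qquad\int\sigma_t\,dy_t=\sigma_{t-1}\qquad(1\le t\le T).
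\]
Indeed, a solution defines the policy $\pi_t=\sigma_t/\sigma_{t-1}$, taken to be uniform where $\sigma_{t-1}=0$. The solutions form a bounded, closed, convex subset $\Sigma$ of a finite product of $L^2$ spaces. Thus $\Sigma$ is weakly compact.

For a fixed adversary and comparator, the expected regret equals
\[
\sum_{t=1}^T\sum_{o_1,\dots,o_{t-1}}\int\sigma_t\prod_{s<t}p_s(y_s)_{o_s}\,\big[u_t(f^\star)-u_t(f(y_t))\big]\,dy_1\cdots dy_t.
\]
This is a weakly continuous linear function of $\sigma$. The minimax theorem of \citet{sion} allows the exchange of minimum and supremum for a function that is continuous and affine in each argument, when the minimum is over a compact convex set and the supremum is over a convex set. Apply it to $\Sigma$ and the finitely supported priors, the latter with the total variation norm. We obtain one policy that satisfies the bound \eqref{eq:bayes} for every adversary and every comparator.

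Finally, take $\eps=C_1^2T^{-1/(k+2)}$. If $\eps\le1/2$, the bound is $(22C_1^2+1)\,T^{(k+1)/(k+2)}$. Otherwise the trivial bound $2T\le4\eps T$ suffices. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

All three lower bounds use the following standard change of measure.

\begin{lemma}\label{lem:test}
Let $P_0$ be the response of a fixed agent. Let $P_\xi$ and $u_\xi$ belong to an agent with a random index $\xi$. Suppose that $\sup_\F u_\xi\ge u^\star+\eta$ for every $\xi$, where $\eta>0$, and that for every $f\in\F$,
\[
\Pr_\xi\big[u_\xi(f)>u^\star+\eta/2\big]\le\frac14,\qquad\E_\xi\KL\big(P_0(f)\,\|\,P_\xi(f)\big)\le\frac1{8T}.
\]
Then every policy has regret at least $\eta T/4$ against some $P_\xi$.
\end{lemma}

\begin{proof}
Consider two joint laws of $\xi$ and the history. In the first, outcomes are drawn from $P_0$, so $\xi$ is independent of the history. In the second, they are drawn from $P_\xi$. By the chain rule, the divergence of the first from the second is at most $1/8$. By Pinsker's inequality, their total variation distance is at most $1/4$. The event $u_\xi(f_t)>u^\star+\eta/2$ has probability at most $1/4$ under the first law, and hence at most $1/2$ under the second. Each round therefore contributes at least $\eta/4$ to the average regret.
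\end{proof}

\paragraph{A scalar instance.}
Let $\alpha(s)=0$ for $s<0$, let $\alpha(s)=\frac1{2(1-s)}$ on $[0,\frac12]$, and let $\alpha(s)=1$ for $s>\frac12$. Then $\alpha$ is nondecreasing, and $\alpha(s)(1-s)\le\frac12$ with equality on $[0,\frac12]$. Define
\[
\varphi(s)=\int_0^s\alpha,\qquad\beta(s,a)=\varphi(s)-\varphi(a)-\alpha(a)(s-a)\ge0.
\]
For $a\in[-1,1]$ we have $\beta(0,a)\in[0,1]$ and
\begin{equation}\label{eq:payoff}
\alpha(a)s-\beta(0,a)=\varphi(s)-\beta(s,a).
\end{equation}
On $[0,\frac12]$ we have $\frac12\le\alpha'\le2$. So for $a\in[\frac18,\frac38]$, $s\in[-1,1]$ and $0<\eps\le\frac1{20}$,
\begin{equation}\label{eq:scalar}
\begin{gathered}
\beta(s,a)\ge c(s-a)^2,\qquad|\alpha(s)-\alpha(a)|\le C|s-a|,\qquad\tfrac12<\alpha(a)\le\tfrac45,\\
\beta(a-\eps,a)\le\eps^2\le\beta(0,a).
\end{gathered}
\end{equation}

\paragraph{The construction.}
Let $k=m-1$. The actions are the vectors $a\in[-1,1]^k$. Action $a$ produces outcome $i\ge1$ with probability $\alpha(a_i)/k$, and outcome $0$ otherwise. It costs $\frac1k\sum_i\beta(0,a_i)$. The action $-\one$ is the null action.

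For a contract $f$, put $x_i=f_i-f_0$. By \eqref{eq:payoff}, action $a$ earns the agent
\[
f_0+\frac1k\sum_i\big[\varphi(x_i)-\beta(x_i,a_i)\big].
\]
The base agent takes the best response $a=x$. Hence $u_0(f)=\frac1k\sum_i\alpha(x_i)(1-x_i)-f_0\le\frac12$.

Let $\xi$ be uniform on $[\frac18,\frac38]^k$. Agent $\xi$ is the base agent with the cost of action $\xi$ lowered by $\eps^2$. This cost remains nonnegative by \eqref{eq:scalar}. She takes action $\xi$ if
\begin{equation}\label{eq:hit}
\frac1k\sum_i\beta(x_i,\xi_i)\le\eps^2,
\end{equation}
and action $x$ otherwise. The contract with $f_0=0$ and $x=\xi-\eps\one$ satisfies \eqref{eq:hit}. Its utility is
\[
\frac1k\sum_i\alpha(\xi_i)(1-\xi_i+\eps)\ge\frac12+\frac\eps2.
\]

Now fix $f$. Unless \eqref{eq:hit} holds, $P_\xi(f)=P_0(f)$ and $u_\xi(f)\le\frac12$. By \eqref{eq:scalar}, condition \eqref{eq:hit} implies $\|x-\xi\|_2\le C\eps\sqrt k$. A Euclidean ball of radius $\sqrt k$ in $\R^k$ has Lebesgue measure at most $(2\pi e)^{k/2}$. So \eqref{eq:hit} has probability at most $(C_2\eps)^k$, with $C_2$ absolute.

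When \eqref{eq:hit} holds, $P_\xi(f)$ gives mass at least $1/(2k)$ to each non-null outcome and at least $1/5$ to outcome $0$. Bounding $\KL$ by the $\chi^2$-divergence gives
\[
\KL\big(P_0(f)\,\|\,P_\xi(f)\big)\le\frac7k\sum_i\big(\alpha(x_i)-\alpha(\xi_i)\big)^2\le C\eps^2.
\]
Take $\eps=c_0T^{-1/(k+2)}$, with $c_0$ a small absolute constant. Then $(C_2\eps)^k\le1/4$ and $C\eps^2(C_2\eps)^k\le1/(8T)$ for every $k\ge1$. Lemma~\ref{lem:test}, with $u^\star=1/2$ and $\eta=\eps/2$, gives regret at least $\eps T/8$. \qed

\section{Proof of Theorem~\ref{thm:binary}}\label{app:binary}

In this proof, constants may depend on $X$ and $v$. We drop coordinate $0$ from $v$ and from the points of $X$, and use the standard dot product on $\R^{m-1}$. For a contract $f$, put $x_i=f_i-f_0$ and $y=v-x\in[-1,2]^{m-1}$.

A type is a pair $(\omega,s)$, where $\omega$ lies in the open simplex $\{\omega_i>0,\ \sum_i\omega_i<1\}$. Her only non-null action costs $\omega\cdot v-s$. It produces outcome $i\ge1$ with probability $\omega_i$, and outcome $0$ otherwise. She takes this action exactly when $s\ge\omega\cdot y$. Therefore
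\[
u(f)=\E\big[(\omega\cdot y)\,1\{s\ge\omega\cdot y\}\big]-f_0.
\]

\paragraph{Parameters.}
Choose $x^0$ in the relative interior of $X$ with $x^0_o<v_o$. It is nonnegative, and it is nonzero because $k\ge1$. Choose $\omega^0$ in the open simplex, so close to the $o$th unit vector that $\tau:=\omega^0\cdot(v-x^0)>0$. Since $\omega^0\cdot x^0>0$, we can fix numbers
\[
0<t_0<\tau<t_1<\omega^0\cdot v.
\]
Let $\chi:\R\to[0,1]$ be smooth, compactly supported in $(t_0,t_1)$, and equal to $1$ near $\tau$. Let $Y\subset v-X$ be a $k$-dimensional ball centered at $v-x^0$. Let $\rho$ be a smooth probability density supported in a compact neighborhood $\Omega$ of $\omega^0$ in the open simplex. We take $Y$ and $\Omega$ small enough that:
\begin{enumerate}
\item[(i)] $\omega\cdot v\ge t_1$ and $\chi(\omega\cdot\xi)=1$ for all $\omega\in\Omega$ and $\xi\in Y$;
\item[(ii)] if $y\in[-1,2]^{m-1}$ and $\chi(\omega\cdot y)\ne0$ for some $\omega\in\Omega$, then $\omega'\cdot y\le t_1$ for all $\omega'\in\Omega$.
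\end{enumerate}

\paragraph{The instances.}
In every instance $\omega\sim\rho$ and $s\in[t_0,t_1]$, so all costs lie in $[0,1]$. In the base instance, $s$ is independent of $\omega$, and $\Pr[s\ge t]=t_0/t$ on $[t_0,t_1]$. This is the equal-revenue distribution used in lower bounds for pricing \citep{kl}. It gives $u_0\le t_0$ everywhere.

For $\xi$ uniform on $Y$, define instance $\xi$ by
\[
\Pr[s\ge t\mid\omega]=\frac{t_0}t+\kappa\eps\,\chi(t)\cos\frac{t-\omega\cdot\xi}\eps,\qquad t\in[t_0,t_1].
\]
For a small constant $\kappa>0$ and all $\eps\in(0,1]$, the right side is decreasing in $t$. It therefore defines a distribution. By (i), the contract with $f_0=0$ and $y=\xi$ has utility
\[
t_0+\kappa\eps\,\E[\omega\cdot\xi]\ge t_0+\eta,\qquad\eta:=\kappa t_0\eps.
\]

\paragraph{The perturbation is localized.}
For any contract $f$ and any $i\ge1$,
\[
P_\xi(f)_i-P_0(f)_i=\kappa\eps\int\omega_i\,\rho(\omega)\,\chi(\omega\cdot y)\cos\frac{\omega\cdot(y-\xi)}\eps\,d\omega.
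\]
The factor multiplying the cosine is smooth and compactly supported in $\omega$. Each of its derivatives is bounded uniformly in $y$. Integrating by parts $k$ times in the direction $y-\xi$ gives
\[
\|P_\xi(f)-P_0(f)\|_1\le C\eps\big(1+\|y-\xi\|_2/\eps\big)^{-k}.
\]
Projecting $y$ onto the affine hull of $Y$ can only increase the right side, and $(1+\|z\|_2)^{-2k}$ is integrable on $\R^k$. Hence
\begin{equation}\label{eq:l2}
\E_\xi\|P_\xi(f)-P_0(f)\|_1^2\le C\eps^{k+2}.
\end{equation}
Suppose that $P_\xi(f)\ne P_0(f)$. By (ii), conditionally on any $\omega\in\Omega$, the agent works with probability at least $t_0/t_1$. All coordinates of $P_\xi(f)$ are then at least a positive constant. Bounding $\KL$ by $\chi^2$ and using \eqref{eq:l2}, we get
\[
\E_\xi\KL\big(P_0(f)\,\|\,P_\xi(f)\big)\le C\eps^{k+2}.
\]
Also $u_\xi(f)\le t_0+\|P_\xi(f)-P_0(f)\|_1$. So \eqref{eq:l2} and Markov's inequality give $\Pr_\xi[u_\xi(f)>t_0+\eta/2]\le C\eps^k$. Lemma~\ref{lem:test}, with $u^\star=t_0$ and $\eps=cT^{-1/(k+2)}$, completes the proof. \qed

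\section{Proof of Theorem~\ref{thm:nonconvex}}\label{app:nonconvex}

\paragraph{The family.}
Let $n=\lceil\frac{2d}{2d+3}\log_2T\rceil$. The outcomes are $0,1,\dots,n$ and one more outcome $*$, and $v=(0,1,\dots,1)$. Let $s_i=s_02^{-i/d}$, where $s_0\in(0,0.1]$ depends only on $d$. For $\sigma\in\{\pm1\}^n$, define $w^\sigma$ by
\[
w^\sigma_0=0,\qquad w^\sigma_*=1,\qquad w^\sigma_i=1+\sigma_is_i\quad(1\le i\le n).
\]
Set
\[
\F=\{v-\lambda w^\sigma:\ 0\le\lambda\le0.9,\ \sigma\in\{\pm1\}^n\}\subset[0,1]^{n+2}.
\]
All the $w^\sigma$ have Euclidean norm at least $1$. If $\sigma$ and $\sigma'$ agree in their first $l$ coordinates, then $\|w^\sigma-w^{\sigma'}\|_2\le2(\sum_{i>l}s_i^2)^{1/2}$. For $s_0$ small enough, the angle between these vectors is therefore at most $2^{-(l+1)/d}$, for every $l\ge0$. Taking $l=\lfloor d\log_2(1/r)\rfloor$ gives $N(r)\le2^l\le r^{-d}$. Thus $d(\F)\le d$.

\paragraph{The base agent.}
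We use $\alpha$, $\varphi$ and $\beta$ from Appendix~\ref{app:lower}. An action is a pair $(\tau,a)\in\{\pm1\}^n\times[-1,1]$. It costs $\beta(0,a)$ and succeeds with probability $\alpha(a)$. A failure gives outcome $0$. On a success, an index $i$ is drawn uniformly from $\{1,\dots,n\}$. The outcome is $i$ if $\tau_i=-1$, and $*$ if $\tau_i=1$.

Under the contract $v-\lambda w^\sigma$, the expected pay for a success is $x-\ell_\tau$, where
\[
x=1-\lambda+\frac\lambda n\sum_{i:\,\sigma_i=-1}s_i,\qquad\ell_\tau=\frac\lambda n\sum_{i:\,\tau_i\ne\sigma_i}s_i.
\]
For each $\sigma$, the value of $x$ ranges over an interval containing $[0.2,1]$. By \eqref{eq:payoff}, action $(\tau,a)$ earns the agent
\[
\varphi(x)-\beta(x,a)-\alpha(a)\ell_\tau.
\]
The base agent takes the best response $(\sigma,x)$, where we fix any $\sigma$ when $\lambda=0$. Hence $u_0=\alpha(x)(1-x)\le1/2$.

\paragraph{The alternatives.}
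Let $\xi=(\tau,a)$ be uniform on $\{\pm1\}^n\times[\frac14,\frac38]$. Agent $\xi$ has the cost of action $\xi$ lowered by $\eps^2$, where
\[
\eps=c_d'\,2^{-n/(2d)}/\sqrt n
\]
and $c_d'>0$ is small. She takes action $\xi$ if $\beta(x,a)+\alpha(a)\ell_\tau\le\eps^2$, and otherwise responds as the base agent does. The contract with $\sigma=\tau$ and $x=a-\eps$ then has utility at least $1/2+\eps/2$.

Fix a contract in $\F$, and suppose that agent $\xi$ takes action $\xi$. By \eqref{eq:scalar}, $|x-a|\le C\eps$. For small $c_d'$ this forces $x\le1/2$, and hence $\lambda\ge1/2$. If $\tau\ne\sigma$, then $\alpha(a)\ell_\tau\ge s_n/(4n)>\eps^2$ for small $c'_d$, which is a contradiction. So $\tau=\sigma$ and $|x-a|\le C\eps$. This event has probability at most $C\eps2^{-n}$.

On this event, the two agents have the same outcome distribution given a success, and their success probabilities are $\alpha(x)$ and $\alpha(a)$. By \eqref{eq:scalar}, the divergence is at most $C\eps^2$. Off this event, their responses coincide. By the choice of $n$,
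\[
T\eps^32^{-n}\le(c_d')^3\,T\,2^{-n(2d+3)/(2d)}\le(c_d')^3.
\]
For small $c_d'$, Lemma~\ref{lem:test} therefore applies with $u^\star=1/2$ and $\eta=\eps/2$. The regret is at least
\[
\eps T/8\ge c_d\,T^{1-1/(2d+3)}\big/\sqrt{\log T}.
\]
This proves the theorem. \qed

\end{document}
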